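\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\SH}{\mathcal{S}^{\pm}_{H}}
\newcommand{\ris}[2]{{#1}^{\overline{#2}}}
\newcommand{\fal}[2]{{#1}^{\underline{#2}}}
\newcommand{\stir}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Eu}{\mathcal{E}}
\renewcommand{\Re}{\operatorname{Re}}

\title{The cycle structure of breakpoint graphs of signed permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many genome rearrangement distances are governed by the number and the lengths of the cycles in a \emph{breakpoint graph}. Grusea and Labarre counted signed permutations by the number of those cycles, by means of a double sum derived from zonal polynomials, and left open the enumeration by cycle \emph{type}. We give an explicit formula for every cycle type, and extend it to genomes with any number of circular chromosomes. As a consequence, the generating polynomial of the signed Hultman numbers reduces to a single sum of products of linear factors. We prove that its non-zero roots have real part at most $-1$, which is best possible, and that its coefficients are strictly log-concave for every $n$. Finally, we estimate the size of every class uniformly, and show that the total variation distance between the cycle type of a random signed permutation and the Ewens distribution with parameter $1/2$ is asymptotic to $1/(4\sqrt{e}\,n)$.
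\end{abstract}

\section{Introduction}

Two genomes that contain the same genes can be compared by counting the rearrangements needed to turn one into the other. When gene orientations are known, the natural model is a signed permutation, and the main tool is the breakpoint graph of Bafna and Pevzner~\cite{BP}. The number of cycles in this graph determines the double cut-and-join (DCJ) distance~\cite{YAF}, while other distances, such as the multi-break distances discussed in~\cite{APA}, also depend on the lengths of the cycles. To know what these distances look like for unrelated genomes, one therefore needs the distribution of the whole cycle type.

The unsigned case is well understood. Doignon and Labarre~\cite{DL} related it to products of two long cycles, for which Boccara~\cite{Boc} had given an integral formula valid for every cycle type. The \emph{Hultman numbers}, which record only the number of cycles, are multiples of Stirling numbers~\cite{BF}. Stanley~\cite{Sta} showed that their generating polynomial has purely imaginary roots, so that its non-zero coefficients are log-concave.

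Less is known in the signed case. Grusea and Labarre~\cite{GL} deduced from the work of Hanlon, Stanley and Stembridge~\cite{HSS} a formula for the signed Hultman numbers, as an alternating sum indexed by two parameters. They asked for a simpler formula, for information on the shape of the distribution, and for an enumeration by cycle type (the \emph{signed Hultman classes}), in particular of the so-called simple permutations. Since then, Alexeev and Zograf~\cite{AZ} have proved that the number of cycles is asymptotically normal, and Bonzom, Chapuy and Do{\l}\k{e}ga~\cite{BCD} have found a recurrence for one-face bipartite maps on general surfaces, a family that contains the objects counted by these numbers. For cycle types, recurrences over partitions were obtained by Kanunnikov and Vassilieva~\cite{KV} and by Alexeev, Pologova and Alekseyev~\cite{APA}; the latter allow several chromosomes and raise the question of a formula. Morales and Vassilieva~\cite{MV} and Vassilieva~\cite{Vas} expanded a series containing these numbers in monomial symmetric functions, from which the size of a class can be recovered only after a change of basis. Cachazo, Yeats and Yusim~\cite{CYY} met the same enumeration problem in the study of scattering amplitudes and proved a lower bound.

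In this work, we solve those recurrences. We express the size of every signed Hultman class, for any number of chromosomes, as an integral over a triangle (Theorem~\ref{thm:integral}) and as a finite sum (Theorem~\ref{thm:finite}). This yields a single-sum formula for the signed Hultman numbers (Theorem~\ref{thm:single}). We then prove signed counterparts of Stanley's results: we find the optimal half-plane containing the roots (Theorem~\ref{thm:zeros}) and establish log-concavity, hence unimodality, for all $n$ (Theorem~\ref{thm:logconcave}). Finally, we obtain an asymptotic formula that is uniform over all classes (Theorem~\ref{thm:asymptotic}), and apply it to random and to simple permutations. To the best of our knowledge, these results are new.

\section{Notations and definitions}

We write $\ris{x}{m}=x(x+1)\cdots(x+m-1)$ and $\fal{x}{m}=x(x-1)\cdots(x-m+1)$, and denote by $\stir{N}{k}$ the unsigned Stirling numbers of the first kind. Throughout the paper, $n$ is the number of elements being permuted and $N=n+1$.

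A partition $\lambda\vdash N$ has $\ell=\ell(\lambda)$ parts, of which $m_i=m_i(\lambda)$ equal $i$. We set $z_\lambda=\prod_i i^{m_i}m_i!$ and $M(\lambda)=N-m_1$. The order in which parts are listed is irrelevant: $(a,b,\mu)$ is the partition $\mu$ with two additional parts $a$ and $b$, and $\mu^j$ is $\mu$ with the part $\mu_j$ removed.

\begin{definition}
The union of two perfect matchings $\delta,\tau$ of the same set splits into $c(\delta\cup\tau)$ alternating cycles. The \emph{length} of such a cycle is half its number of edges, and the lengths form the \emph{type} of $\delta\cup\tau$. The union is \emph{hamiltonian} if it is a single cycle.
\end{definition}

We use two fixed perfect matchings of $\{0,1,\ldots,2n+1\}$, whose union is hamiltonian:
\[
\delta_G=\{\{2i,2i+1\}\mid 0\le i\le n\},\qquad
\overline{\delta_G}=\{\{2i-1,2i\}\mid 1\le i\le n\}\cup\{\{0,2n+1\}\}.
\]

\begin{definition}
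Given a signed permutation $\pi$ of $n$ elements, replace each entry $+i$ by $2i-1,2i$ and each entry $-i$ by $2i,2i-1$. Frame the result by $0$ and $2n+1$ to get $\pi'_0,\ldots,\pi'_{2n+1}$. The \emph{breakpoint graph} $BG(\pi)$ is the union of the \emph{black} matching $\delta_B(\pi)=\{\{\pi'_{2i},\pi'_{2i+1}\}\mid 0\le i\le n\}$ and the \emph{grey} matching $\delta_G$.
\end{definition}

If $BG(\pi)$ has type $\lambda$, then $M(\lambda)$ is the number of breakpoints of $\pi$. We will rely on the following characterisation.

\begin{lemma}[\cite{GL}]\label{lem:GL}
The map $\pi\mapsto\delta_B(\pi)$ is a bijection from the $2^nn!$ signed permutations onto the perfect matchings $\delta_B$ for which $\delta_B\cup\overline{\delta_G}$ is hamiltonian.
\end{lemma}

More generally, any perfect matching $\delta_B$ describes a genome on $N$ genes with $c(\delta_B\cup\overline{\delta_G})$ circular chromosomes. The number of $\delta_B$ such that $\delta_B\cup\delta_G$ has type $\lambda$ is well known~\cite[VII.2]{Mac} to be
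\[
K_\lambda=\frac{2^{N-\ell}N!}{z_\lambda}.
\]

\section{Cycle statistics}

\begin{definition}
The \emph{signed Hultman number} $\SH(n,k)$ is the number of signed permutations of $n$ elements whose breakpoint graph has $k$ cycles. For $\lambda\vdash N$, we let $\SH(\lambda)$ be the number of those whose breakpoint graph has type $\lambda$.
\end{definition}

It is convenient to fix the black matching and let $\overline{\delta_G}$ vary. Choose $\delta_B$ so that $\delta_B\cup\delta_G$ has type $\lambda$, and call a perfect matching $\tau$ \emph{admissible} if $\tau\cup\delta_G$ is hamiltonian. There are $2^{N-1}(N-1)!$ admissible matchings, and we set
\[
\phi_u(\lambda)=\frac{1}{2^{N-1}(N-1)!}\sum_{\tau\text{ admissible}}u^{c(\delta_B\cup\tau)-1},\qquad \phi=\phi_0.
\]
This polynomial in $u$ depends only on $\lambda$, since the type determines $\delta_B\cup\delta_G$ up to a colour-preserving isomorphism.

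\begin{lemma}\label{lem:reduction}
The sum of $u^{c(\delta_B\cup\overline{\delta_G})-1}$ over all $\delta_B$ such that $\delta_B\cup\delta_G$ has type $\lambda$ equals $K_\lambda\phi_u(\lambda)$. In particular, $\SH(\lambda)=K_\lambda\phi(\lambda)$.
\end{lemma}
\begin{proof}
The stabiliser of $\delta_G$ acts transitively on admissible matchings, so the sum is unchanged when $\overline{\delta_G}$ is replaced by any admissible $\tau$. Average over $\tau$. The last claim follows from Lemma~\ref{lem:GL}.
\end{proof}

For $u=0$, the next recurrence is due to Kanunnikov and Vassilieva~\cite{KV}, whose argument we follow.

\begin{lemma}\label{lem:rec}
We have $\phi_u(1)=1$ and, whenever $N=a+|\mu|\ge2$,
\begin{equation}\label{eq:rec}
(2N-2)\phi_u(a,\mu)=(a-1+u)\phi_u(a-1,\mu)+\sum_{i=1}^{a-2}\phi_u(a-1-i,i,\mu)+2\sum_j\mu_j\phi_u(a+\mu_j-1,\mu^j),
\end{equation}
where the first term on the right is omitted if $a=1$.
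\end{lemma}
\begin{proof}
Let $v_0,v_1,\ldots,v_{2a-1}$ be a cycle of $\delta_B\cup\delta_G$, with $\{v_0,v_1\}$ black. We classify admissible matchings $\tau$ by the partner $v$ of $v_0$, which cannot be the grey neighbour $v_{2a-1}$. Delete $v_0$ and $v$ and join their grey neighbours by a grey edge. Unless $v=v_1$, also join their black neighbours by a black edge. The admissible matchings containing $\{v_0,v\}$ correspond bijectively to those of the smaller graph. The number $c(\delta_B\cup\tau)$ drops by one if $v=v_1$, and is otherwise preserved.

The new type is $(a-1,\mu)$ if $v=v_1$ or $v=v_{2i}$ with $1\le i\le a-1$. It is $(a-1-i,i,\mu)$ if $v=v_{2i+1}$ with $1\le i\le a-2$. It is $(a+\mu_j-1,\mu^j)$ if $v$ is one of the $2\mu_j$ vertices of another cycle. The factor $2N-2$ comes from the normalisation.
\end{proof}

By induction, $0<\phi\le1$. The case $a=1$ shows that parts equal to $1$ do not affect $\phi_u$, and we accordingly set $\phi_u(\emptyset)=1$. Table~\ref{tab:phi} lists the first values given by \eqref{eq:rec}.

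\begin{table}[htbp]
\centering\small
\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{|c|c|c|c|cc|cc|cccc|cccc|}
\hline
$\lambda$&$\emptyset$&2&3&4&22&5&32&6&42&33&222&7&52&43&322\\
\hline
$2880\,\phi(\lambda)$&2880&1440&1440&1200&1200&1110&1080&1011&1008&1026&984&944&935&942&936\\
\hline
\end{tabular}
\caption{All values of $\phi(\lambda)$ with $M(\lambda)\le7$.}\label{tab:phi}
\end{table}

\section{An explicit formula for $\SH(\lambda)$}

\subsection{Preliminaries}

For $a\ge0$, let
\[
p_a=x^a+y^a-2(-z)^a,\qquad p_\lambda=\prod_ip_{\lambda_i}.
\]
Note that $p_0=0$. We regard these as functions on the triangle $T=\{(w,z)\mid w,z>0,\ w+z<1/2\}$ by defining $x>y>0$ through
\[
x+y=1-2z,\qquad xy=w^2.
\]
Each $p_a$ is then a polynomial in $w$ and $z$, and $p_1=1$. We also set
\[
q=(x+z)(y+z)=w^2+z-z^2,\qquad d\nu=\frac{z\,dw\,dz}{q^2},\qquad \Eu=w\partial_w+z\partial_z,
\]
and $I_u(f)=\iint_Tf\,(w/z)^u\,d\nu$ for $-1<u<1$.

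\begin{lemma}\label{lem:radial}
For every polynomial $f(w,z)$,
\[
I_u(f)=\int_0^1f\Big(\frac v2,\frac{1-v}2\Big)\Big(\frac v{1-v}\Big)^udv-\iint_T\frac{\Eu f}{q}\Big(\frac wz\Big)^udw\,dz.
\]
In particular, $I_u(1)=\Gamma(1+u)\Gamma(1-u)$, and $\nu$ is a probability measure.
\end{lemma}
\begin{proof}
Put $w=rv$ and $z=r(1-v)$, with $0<r<1/2$ and $0<v<1$. Then $q=r(1-v+r(2v-1))$ and $d\nu=\partial_r(r^2/q)\,dr\,dv$, where $r^2/q$ increases from $0$ at $r=0$ to $1$ at $r=1/2$. This gives $I_u(1)$, and hence absolute convergence. The general formula follows by integrating by parts in $r$, since $r\partial_r=\Eu$.
\end{proof}

\subsection{Enumerating breakpoint graphs of a given type}

We now show that the numbers $\phi_u(\lambda)$ are moments of $\nu$. The weight used in the proof is borrowed from the supersymmetry method for real symmetric random matrices~\cite{Efe}, and the integration by parts is the usual one behind loop equations. No result from that theory is needed.

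\begin{theorem}\label{thm:integral}
For every partition $\lambda$ and every $u\in(-1,1)$, we have $\phi_u(\lambda)=I_u(p_\lambda)/I_u(1)$. In particular, for all $\lambda\vdash N$,
\[
\SH(\lambda)=\frac{2^{N-\ell}N!}{z_\lambda}\iint_T\prod_{i=1}^{\ell}\left(x^{\lambda_i}+y^{\lambda_i}-2(-z)^{\lambda_i}\right)\frac{z\,dw\,dz}{(w^2+z-z^2)^2}.
\]
\end{theorem}
\begin{proof}
Since $p_1=1$ on $T$, it suffices to show that the numbers $I_u(p_\lambda)$ satisfy \eqref{eq:rec}. We drop the constraint $p_1=1$ and work on the cone $C=\{x>y>0,\ z>0\}$, with the weight
\[
\rho=\frac{(x-y)(xy)^{(u-1)/2}z^{1-u}}{(x+z)^2(y+z)^2}\,e^{-p_1/2}.
\]
For fixed $z$, we have $(x-y)(xy)^{-1/2}dx\,dy=2\,dp_1\,d\sqrt{xy}$. After rescaling $\sqrt{xy}$ and $z$ by $p_1$, the measure $\rho\,dx\,dy\,dz$ becomes $2p_1^{-1}e^{-p_1/2}dp_1\,(w/z)^ud\nu$. Hence every homogeneous polynomial $f(x,y,z)$ of degree $m\ge1$ is integrable, and
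\begin{equation}\label{eq:cone}
\int_Cf\rho=2^{m+1}(m-1)!\,I_u(f).
\end{equation}

Fix $a\ge1$ and $\mu$ with $N=a+|\mu|\ge2$. Write $\zeta=-z$ and $H(x,y)=(x^a-y^a)/(x-y)$, and consider the vector field $\xi=x^a\partial_x+y^a\partial_y+\zeta^a\partial_\zeta$. We have $\xi p_j=jp_{a+j-1}$, and
\begin{align*}
\frac{\operatorname{div}(\rho\xi)}{\rho}&=a(x^{a-1}+y^{a-1}+\zeta^{a-1})+H(x,y)-2H(x,\zeta)-2H(y,\zeta)+\frac{u-1}2p_{a-1}-\frac{p_a}2,\\
\sum_{i=0}^{a-1}p_ip_{a-1-i}&=a(x^{a-1}+y^{a-1}+4\zeta^{a-1})+2H(x,y)-4H(x,\zeta)-4H(y,\zeta).
\end{align*}
Combining these identities and using $p_0=0$, we obtain
\begin{equation}\label{eq:div}
\frac{2\operatorname{div}(p_\mu\rho\xi)}{\rho}=(a-1+u)p_{a-1}p_\mu+\sum_{i=1}^{a-2}p_{a-1-i}p_ip_\mu+2\sum_j\mu_jp_{a+\mu_j-1}p_{\mu^j}-p_ap_\mu.
\end{equation}

We claim that $\int_C\operatorname{div}(p_\mu\rho\xi)=0$. Let $\chi$ be smooth, compactly supported and equal to $1$ near $0$, and let $\chi_\varepsilon=\prod_L\chi(\varepsilon\log L)$, where $L$ ranges over $x-y$, $y$ and $z$. This function has compact support in $C$ and tends to $1$ as $\varepsilon\to0$. Each $(\xi L)/L$ is a homogeneous polynomial of degree $a-1$, so $|\xi\chi_\varepsilon|=O(\varepsilon p_1^{a-1})$. Therefore
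\[
\int_C\chi_\varepsilon\operatorname{div}(p_\mu\rho\xi)=-\int_C(\xi\chi_\varepsilon)p_\mu\rho=O\Big(\varepsilon\int_Cp_1^{N-1}\rho\Big).
\]
The last integral is finite by \eqref{eq:cone}, and the claim follows by dominated convergence.

The last term of \eqref{eq:div} has degree $N$, and all the others have degree $N-1$. Integrating against $\rho$ and applying \eqref{eq:cone} thus gives exactly \eqref{eq:rec}.
\end{proof}

\subsection{A finite form}

The denominator of $\nu$ can be removed altogether. Let
\[
R=(1-xt)(1-yt)=1-(1-2z)t+w^2t^2,\qquad \sigma_a=[t^a]\frac1{(1+zt)R},
\]
with $\sigma_{-1}=0$. A direct computation gives
\begin{equation}\label{eq:euler}
\sum_{a\ge1}p_a\frac{t^a}a=\log\frac{(1+zt)^2}{R},\qquad
\Eu\log\frac{(1+zt)^2}{R}=-\frac{2qt^2}{(1+zt)R}.
\end{equation}
In other words, $\Eu p_a=-2aq\,\sigma_{a-2}$.

\begin{theorem}\label{thm:finite}
For $\lambda\vdash N$, define the polynomials
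\[
U_\lambda(v)=\prod_i\left(v^{\lambda_i}-(v-1)^{\lambda_i}\right),\qquad
V_\lambda(w,z)=2\sum_i\lambda_i\,\sigma_{\lambda_i-2}\prod_{j\ne i}p_{\lambda_j}.
\]
Then
\[
\phi_u(\lambda)=2^{\ell-N}\sum_{a}\frac{\ris{(1+u)}{a}}{(a+1)!}\,[v^a]U_\lambda+\sum_{a,b}\frac{\ris{(1+u)}{a}\,\ris{(1-u)}{b}}{2^{a+b+2}(a+b+2)!}\,[w^az^b]V_\lambda.
\]
The number of genomes with $s$ circular chromosomes whose breakpoint graph has type $\lambda$ is $K_\lambda[u^{s-1}]\phi_u(\lambda)$. In particular,
\begin{equation}\label{eq:boccara}
\SH(\lambda)=\frac{N!}{z_\lambda}\left(\int_0^1U_\lambda\,dv+2^{N-\ell}\iint_TV_\lambda\,dw\,dz\right).
\end{equation}
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:radial} to $p_\lambda$. At $(w,z)=(v/2,(1-v)/2)$ we have $x=y=v/2$, so $p_\lambda=2^{\ell-N}U_\lambda(v)$ there. By \eqref{eq:euler}, $-\Eu p_\lambda/q=V_\lambda$. It remains to divide the Beta and Dirichlet integrals
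\[
\int_0^1\frac{v^{a+u}}{(1-v)^{u}}dv=\frac{\Gamma(a+1+u)\Gamma(1-u)}{(a+1)!},\qquad
\iint_Tw^{a+u}z^{b-u}dw\,dz=\frac{\Gamma(a+1+u)\Gamma(b+1-u)}{2^{a+b+2}(a+b+2)!}
\]
by $I_u(1)$, and to use Theorem~\ref{thm:integral} and Lemma~\ref{lem:reduction}. The resulting identity between polynomials in $u$ holds on $(-1,1)$, hence everywhere.
\end{proof}

By the results of~\cite{Boc,DL}, the first term in \eqref{eq:boccara} counts the unsigned permutations of type $\lambda$. The second therefore counts those with at least one negative element. For instance, $\lambda=(2,2)$ gives $U_\lambda=(2v-1)^2$ and $V_\lambda=8(1-4z+2z^2-2w^2)$, so that $\SH(\lambda)=1+4$, in agreement with~\cite{APA}.

\section{A new formula for $\SH(n,k)$}

We now sum over all types with a given number of parts. Let
\[
G_N(h)=\sum_{k=1}^N\SH(n,k)h^k,\qquad D_j=h(h+2)\cdots(h+2j-2),\qquad D_0=1.
\]

\begin{theorem}\label{thm:single}
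For all $N\ge1$,
\begin{equation}\label{eq:single}
G_N(h)=\frac{\ris{h}{N+1}-\fal{h}{N+1}}{N(N+1)}+\sum_{j=1}^{N}\frac{D_j}{N+j}\left(\ris{(h+2j)}{N-j}-\fal{(h-1)}{N-j}\right).
\end{equation}
\end{theorem}
\begin{proof}
By the exponential formula and \eqref{eq:euler},
\[
F:=\sum_\lambda\frac{(h/2)^{\ell}}{z_\lambda}p_\lambda t^{|\lambda|}=(1+zt)^hR^{-h/2}.
\]
Theorem~\ref{thm:integral} gives $G_N=2^NN!\,I_0([t^N]F)$, which we evaluate with Lemma~\ref{lem:radial}. We will twice use the telescoping identity
\begin{equation}\label{eq:tele}
(X-Y+r)\sum_{a+b=r}\ris{X}{a}\,\fal{Y}{b}=\ris{X}{r+1}-\fal{Y}{r+1}.
\end{equation}

On the side $w+z=1/2$, we have $F=(1+(1-v)t/2)^h(1-vt/2)^{-h}$. The single integral thus contributes $\frac1{N+1}\sum_{a+b=N}\ris{h}{a}\fal{h}{b}$, which is the first term of \eqref{eq:single}.

For the double integral, put $s=1/2-w-z$, so that $R=(1-wt)^2-2st$. By \eqref{eq:euler} and the binomial theorem,
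\begin{align*}
-\frac{\Eu F}q&=ht^2(1+zt)^{h-1}R^{-h/2-1}
=t^2(1+zt)^{h-1}\sum_{m\ge0}D_{m+1}\frac{(st)^m}{m!}(1-wt)^{-h-2m-2}\\
&=\sum_{m,a,b\ge0}D_{m+1}\ris{(h+2m+2)}{a}\,\fal{(h-1)}{b}\,\frac{s^mw^az^b}{m!\,a!\,b!}\,t^{m+a+b+2}.
\end{align*}
When $m+a+b+2=N$, the integral of $s^mw^az^b/(m!\,a!\,b!)$ over $T$ is $1/(2^NN!)$. Setting $j=m+1$, the contribution is therefore
\[
\sum_{j=1}^{N-1}D_j\sum_{a+b=N-1-j}\ris{(h+2j)}{a}\,\fal{(h-1)}{b}.
\]
Now apply \eqref{eq:tele}, and note that the term $j=N$ in \eqref{eq:single} vanishes.
\end{proof}

The first term of \eqref{eq:single} is the generating polynomial of the unsigned Hultman numbers~\cite{BF}. As an example, extracting the coefficient of $h$ for $N=5$ gives $\SH(4,1)=8+16+36+40+48=148$.

\section{The shape of the distribution}

\subsection{Location of the roots}

The first polynomials $G_N(h)/h$ are
\begin{equation}\label{eq:small}
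1,\qquad h+1,\qquad h^2+3h+4,\qquad h^3+6h^2+21h+20,
\end{equation}
so the roots are in general neither real nor purely imaginary. They can nevertheless be located by a summation by parts, as in the Enestr\"om--Kakeya theorem.

\begin{theorem}\label{thm:zeros}
Every non-zero root of $G_N$ satisfies $\Re h\le-1$, with equality only for $N=2$.
\end{theorem}
\begin{proof}
For $N\le3$ this is read from \eqref{eq:small}. For $N=4$, the substitution $h=v-1$ gives $v^3+3v^2+12v+4$, whose roots have negative real part by the Routh--Hurwitz criterion. Let $N\ge5$, and set
\[
A_j=D_j\ris{(h+2j)}{N+1-j},\qquad B_j=D_j\fal{(h-1)}{N+1-j}.
\]
Then $A_0=\ris{h}{N+1}$, $B_1=\fal{h}{N+1}$ and $A_N=B_{N+1}=D_{N+1}$. For $1\le j\le N$,
\[
A_j-A_{j-1}=(N+1-j)D_j\ris{(h+2j)}{N-j},\qquad B_{j+1}-B_j=(N+1+j)D_j\fal{(h-1)}{N-j}.
\]
Substitute these expressions in \eqref{eq:single} and collect terms. The coefficient of $A_0$ vanishes, and all the coefficients add up to zero. This leaves
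\begin{equation}\label{eq:EK}
\frac{G_N}{D_{N+1}}=\sum_{j=1}^{N-1}\frac{2j}{\ris{(N-j)}{2}\,\ris{(N+j)}{2}}\left(1-\frac{A_j}{D_{N+1}}\right)+\sum_{j=1}^{N}\frac{2}{\ris{(N+j-1)}{3}}\left(1-\frac{B_j}{D_{N+1}}\right),
\end{equation}
where
\[
\frac{A_j}{D_{N+1}}=\prod_{i=1}^{N-j}\frac{h+2j+i}{h+2j+2i},\qquad
\frac{B_j}{D_{N+1}}=\prod_{i=1}^{N+1-j}\frac{h-i}{h+2j+2i-2}.
\]
Suppose that $\Re h\ge-1$. Every factor in these products has modulus less than $1$, except possibly the factors $i=1,2$ of $B_1/D_{N+1}$. On the line $\Re h=-1$, with $Y=(\operatorname{Im}h)^2$, the product of the first five factors of $B_1/D_{N+1}$ has squared modulus
\[
\frac{(Y+4)(Y+16)(Y+36)}{(Y+1)(Y+49)(Y+81)}=\frac{Y^3+56Y^2+784Y+2304}{Y^3+131Y^2+4099Y+3969}<1.
\]
This product has no pole in the half-plane and tends to $1$ at infinity, so its modulus is at most $1$ there by the maximum principle. The right-hand side of \eqref{eq:EK} therefore has positive real part, and cannot vanish.
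\end{proof}

\subsection{Splitting a cycle}

Theorem~\ref{thm:zeros} is not enough to imply log-concavity. We will instead compare the signed Hultman numbers with Stirling numbers, which requires control of the change in $\phi$ when one part is split in two. Let
\[
\Delta(a,b;\mu)=\phi(a,b,\mu)-\phi(a+b,\mu),
\]
and call $M=M(a+b,\mu)$ the \emph{size} of this difference. We may assume that $\mu$ has no part equal to $1$, so that $M=a+b+|\mu|$. Subtract \eqref{eq:rec} for the part $c=a+b$ from \eqref{eq:rec} for the part $a$. For $a\ge2$, this gives
\begin{equation}\label{eq:delta}
\begin{split}
(2M-2)\Delta(a,b;\mu)={}&(a-2)\Delta(a-1,b;\mu)-\sum_{i=1}^{b-1}\Delta(c-1-i,i;\mu)\\
&+\sum_{i=1}^{a-2}\Delta(a-1-i,b;i,\mu)+2\sum_j\mu_j\Delta(a+\mu_j-1,b;\mu^j).
\end{split}
\end{equation}
All differences on the right have size $M-1$, except the term $i=1$ of the second sum, which has size $M-2$. For $a=b=1$, we get instead
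\begin{equation}\label{eq:delta11}
(2M-2)\Delta(1,1;\mu)=\phi(\mu)+2\sum_j\mu_j\Delta(\mu_j,1;\mu^j).
\end{equation}

\begin{lemma}\label{lem:delta}
Let $\eta_M=\frac3{4M+8}$, $\gamma_M=\frac{5M-4}{4(M^2-1)}$ and $\beta_M=\frac1{4M+5}$. Differences of size $M$ satisfy:
\begin{enumerate}
\item[(i)] $\Delta(a,1;\mu)\ge0$ for all $a\ge1$;
\item[(ii)] $\Delta(a,1;\mu)\le\eta_M\phi(a,\mu)$, or equivalently $\Delta(a,1;\mu)\le3\beta_M\phi(a+1,\mu)$, if $a\ge2$ and $M\ge5$;
\item[(iii)] $\Delta(1,1;\mu)\le\gamma_M\phi(\mu)$ if $M\ge6$;
\item[(iv)] $|\Delta(a,b;\mu)|\le\beta_M\phi(a+b,\mu)$ if $a,b\ge2$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $M$. Statement (i) is immediate, since \eqref{eq:delta} with $b=1$ and \eqref{eq:delta11} have non-negative coefficients. Statement (iii) follows from \eqref{eq:delta11} and from (ii) in size $M-1$, because $(2M-2)\gamma_M=1+(2M-4)\eta_{M-1}$.

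For $M\le7$, statements (ii) and (iv) are checked in Table~\ref{tab:phi}. The largest values of $\Delta(a,1;\mu)/\phi(a,\mu)$ for $M=5,6,7$ are $\frac{120}{1200},\frac{99}{1110},\frac{84}{1026}$. The largest values of $|\Delta(a,b;\mu)|/\phi(a+b,\mu)$ for $M=4,5,6,7$ are $0,\frac{30}{1110},\frac{24}{1008},\frac9{944}$. From now on, let $M\ge8$ and $f_i=\phi(a+b-i,\mu)$.

\medskip\noindent\emph{Proof of (ii).} Here $b=1$, and we write $\eta=\eta_{M-1}\le1/12$. Since $(2M-2)\eta_M=\eta\,(2M-4+\frac6{M+2})$, it suffices to prove that
\begin{equation}\label{eq:goal}
(2M-2)\Delta(a,1;\mu)\le\eta\Big(2M-4+\frac6{M+2}\Big)f_1.
\end{equation}
Bound each term of \eqref{eq:delta} by induction, and compare with \eqref{eq:rec} for $f_1=\phi(a,\mu)$. This gives
\[
(2M-2)\Delta(a,1;\mu)\le\eta\big((2M-4)f_1-f_2\big)+\kappa,
\]
where $\kappa$ accounts for the terms $i=1$ and $i=a-2$. Namely, $\kappa=0$ if $a=2$, in which case we are done; $\kappa=(\gamma_{M-2}-\eta)f_3$ if $a=3$; and $\kappa=(\eta_{M-2}+\gamma_{M-1}-2\eta)f_3$ if $a\ge4$.

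The quantity $8(\gamma_M-\eta_M)=\frac1{M-1}+\frac3{M+1}+\frac6{(M+1)(M+2)}$ is positive and decreasing. Hence, for all $a\ge3$, we have $\kappa\le(\gamma_{M-2}-\eta)f_3$. By induction, we also have $f_3\le f_2/(1-\gamma_{M-2})$ and $f_2\le\frac{12}{11}f_1$. Moreover,
\[
\frac{\gamma_{M-2}-\eta}{\eta(1-\gamma_{M-2})}-1=\frac{-4M^2+75M-170}{3(4M-13)(M-2)}\le\frac{182}{57(M-2)}.
\]
Therefore $\kappa-\eta f_2\le\frac{3.6}{M-2}\eta f_1\le\frac6{M+2}\eta f_1$, which proves \eqref{eq:goal}.

\medskip\noindent\emph{Proof of (iv).} By symmetry, assume that $a\le b$. Write $\beta=\beta_{M-1}\le1/33$ and $t_i=\phi(c-1-i,i,\mu)$. Equation \eqref{eq:rec} reads
\begin{equation}\label{eq:merged}
(2M-2)f_0=(c-1)f_1+\sum_{i=1}^{c-2}t_i+\Sigma,
\end{equation}
where $\Sigma$ is the sum over the parts of $\mu$. By (i), $t_1=t_{c-2}=f_2\ge f_1\ge f_0$. By (ii) and induction, every $t_i$ lies between $\frac{32}{33}f_1$ and $\frac{12}{11}f_1$. As $\beta_{M-2}\le\frac{33}{29}\beta$, we get $\beta_{M-2}t_i\le\frac54\beta f_1$. We now bound the terms of \eqref{eq:delta}.
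\begin{itemize}
\item The first term and the terms $i\ge2$ of the first sum contribute at most $(c-4)\beta f_1$ in absolute value.
\item The last sum contributes at most $\beta\Sigma$ in absolute value.
\item The term $-\Delta(c-2,1;\mu)$ lies in $[-3\beta f_1,0]$.
\item If $a\ge3$, the term $i=a-2$ of the second sum lies in $[0,\frac{15}4\beta f_1]$. Each of the other $a-3$ terms of that sum is at most $\frac54\beta f_1$ in absolute value.
\end{itemize}
The two terms of known sign have opposite signs. In all cases, therefore,
\[
(2M-2)|\Delta(a,b;\mu)|\le\beta\Big((c-1)f_1+\tfrac54(a-2)f_1+\Sigma\Big).
\]
Since $c-4\ge2(a-2)$, we have $\frac54(a-2)f_1\le\sum_{i=2}^{c-3}t_i$. By \eqref{eq:merged}, the right-hand side is then at most $\beta((2M-2)f_0-2f_2)\le(2M-4)\beta f_0$. We conclude by noting that $(2M-4)\beta_{M-1}\le(2M-2)\beta_M$.
\end{proof}

\begin{corollary}\label{cor:split}
Let $\alpha_+(M)=\frac{4M}{4M-5}$ and $\alpha_-(M)=\frac{4M+5}{4M+4}$. If $\lambda'$ is obtained by splitting one part of $\lambda$ in two, then
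\[
\phi(\lambda')\le\alpha_+(M(\lambda))\,\phi(\lambda)\qquad\text{and}\qquad\phi(\lambda)\le\alpha_-(M(\lambda'))\,\phi(\lambda').
\]
\end{corollary}
\begin{proof}
The first inequality follows from (ii)--(iv) and $\gamma_M\le\frac5{4M}$ when $M(\lambda)\ge6$, and from Table~\ref{tab:phi} otherwise. The second follows from (i) if one of the new parts is $1$. Otherwise $M(\lambda')=M(\lambda)$, and it follows from (iv).
\end{proof}

\subsection{Log-concavity}

Fix $N$ and $k$, and let $d=N-k$. We write $\widetilde\E$ for the expectation with respect to the type of a uniform signed permutation whose breakpoint graph has $k$ cycles. Thus each $\lambda\vdash N$ with $k$ parts has weight proportional to $\phi(\lambda)/z_\lambda$. Set
\[
X=\sum_{t\ge2}(t-2)m_t.
\]
The number of parts larger than $1$ is $J=d-X$, and $M(\lambda)=2d-X$. If $d\ge1$, then $0\le X\le d-1$.

\begin{lemma}\label{lem:excess}
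We have $\widetilde\E X\le2d(d-1)/k$.
\end{lemma}
\begin{proof}
For $t\ge2$, Lemma~\ref{lem:delta}(i) and Corollary~\ref{cor:split} give
\[
\phi(t+1,1,\mu)\le\phi(t,1,1,\mu)\le\tfrac32\phi(t,2,\mu).
\]
Let $m_t^*=m_t$ for $t\ge3$, and $m_2^*=m_2-1$. The centraliser orders of $(t+1,1,\mu)$ and $(t,2,\mu)$ are $(t+1)m_1m_{t+1}z_\mu$ and $2t\,m_2m_t^*z_\mu$, each with its own multiplicities. Dividing by $z_\mu$ and summing over $\mu$, we obtain
\[
\widetilde\E[m_1m_{t+1}]\le\frac{3t}{t+1}\,\widetilde\E[m_2m_t^*].
\]
Multiply by $t-1$, use $\frac{3t(t-1)}{t+1}\le2+3(t-2)$, and sum over $t\ge2$. This yields $\widetilde\E[m_1X]\le\widetilde\E[m_2(2J-2+3X)]$. Since $k=m_1+J$ and $m_2\le J$,
\[
k\,\widetilde\E X\le\widetilde\E[J(2J-2+4X)]=2\,\widetilde\E[d(d-1)+X-X^2]\le2d(d-1).\qedhere
\]
\end{proof}

The last ingredient is a theorem of Goldschmidt, Martin and Span\`o~\cite{GMS}. Let $\Lambda_k$ be the cycle type of a uniform permutation of $N$ elements with $k$ cycles. Then $\Lambda_1,\ldots,\Lambda_N$ can be coupled so that each $\Lambda_{k+1}$ arises from $\Lambda_k$ by splitting one part in two.

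\begin{theorem}\label{thm:logconcave}
For all $n$ and all $2\le k\le n$,
\[
\SH(n,k)^2>\SH(n,k-1)\,\SH(n,k+1).
\]
In particular, the signed Hultman numbers are unimodal in $k$, and so is the distribution of the DCJ distance $n+1-k$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:reduction}, $\SH(n,k)=2^{N-k}\stir Nk r_k$, where $r_k=\E\,\phi(\Lambda_k)$. Newton's inequalities for the polynomial $(h+1)\cdots(h+N-1)$ give
\[
{\stir Nk}^2\ge\Big(1+\frac1d\Big)\Big(1+\frac1{k-1}\Big)\stir N{k-1}\stir N{k+1}.
\]
It therefore suffices to prove that
\begin{equation}\label{eq:r}
\frac{r_{k-1}r_{k+1}}{r_k^2}<\Big(1+\frac1d\Big)\Big(1+\frac1{k-1}\Big).
\end{equation}
By Table~\ref{tab:phi}, we have $r_N=1$, $r_{N-1}=\frac12$, $\frac5{12}\le r_{N-2}\le\frac12$ and $r_{N-3}\le\frac5{12}$, whenever these are defined. This settles $d=1$ and $d=2$.

Let $d\ge3$. The coupling and Corollary~\ref{cor:split} give
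\[
r_{k\pm1}\le\E[\alpha_\pm(M(\Lambda_k))\phi(\Lambda_k)]=r_k\,\widetilde\E\,\alpha_\pm(M).
\]
Both functions $\alpha_\pm$ are convex and decreasing on $[d+1,2d]$. Setting $p=\widetilde\E X/(d-1)\in[0,1]$, we can thus bound the left-hand side of \eqref{eq:r} by
\[
\Pi(p)=\prod_{\pm}\big((1-p)\alpha_\pm(2d)+p\,\alpha_\pm(d+1)\big).
\]
We claim that $\Pi(p)\le(1+\frac1d)(1+\frac p{2d})$. As a product of two increasing affine functions, $\Pi$ is convex, so it is enough to check the endpoints. At $p=0$ the claim reduces to $4d^2-7d-5\ge0$, and at $p=1$ it reduces to $3d-2\ge0$. Both hold for $d\ge3$. Finally, Lemma~\ref{lem:excess} gives $\frac p{2d}\le\frac1k<\frac1{k-1}$, which proves \eqref{eq:r}.
\end{proof}

\section{Applications: Asymptotic behaviour of the classes}

Theorem~\ref{thm:integral} is well suited to asymptotics, because the integral concentrates near the corner $x=1$ whatever the partition. It turns out that $\phi(\lambda)$ depends on little more than the number of breakpoints.

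\begin{theorem}\label{thm:asymptotic}
For every partition $\lambda$ with $M=M(\lambda)\ge2$,
\[
\SH(\lambda)=K_\lambda\sqrt{\frac{\pi}{4M+1}}\left(1-\frac{m_2}{4M^2}+O\Big(\frac1{M^2}\Big)\right),
\]
where the implied constant is absolute.
\end{theorem}
\begin{proof}
We may assume that $M$ is large. Let $\varepsilon=1-x=y+2z$. For $a\ge2$,
\[
|p_a|\le(x^2+y^2+2z^2)^{a/2}\le\max(x,1/2)^{a/2}.
\]
Hence the region $\varepsilon>M^{-1/2}$ contributes $O(e^{-\sqrt M/2})$ to $\phi(\lambda)=\int p_\lambda\,d\nu$. On the remaining region, write $y=\varepsilon s^2$ and $z=\varepsilon(1-s^2)/2$, with $0<s<1$. Then
\[
d\nu=\frac{x-y}{(x+z)^2}\cdot\frac{1-s^2}{(1+s^2)^2}\cdot\frac{d\varepsilon\,ds}{\sqrt{\varepsilon x}},\qquad\frac{x-y}{(x+z)^2}=1+O(\varepsilon^2).
\]
There are at most $M/2$ parts larger than $1$, and $M\varepsilon^2\le1$, so
\[
p_\lambda=x^M\big(1+m_2(y^2-2z^2)+O(M\varepsilon^3+M^2\varepsilon^4)\big),\qquad y^2-2z^2=\varepsilon^2\,\frac{(1+s^2)^2-2}2.
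\]
Against the weight $(1-s^2)/(1+s^2)^2$ on $(0,1)$, the functions $1$ and $((1+s^2)^2-2)/2$ have integrals $1/2$ and $-1/6$. Extending the range of $\varepsilon$ to $(0,1)$ costs an exponentially small error. In terms of the Beta function, we obtain
\[
\phi(\lambda)=\tfrac12B(\tfrac12,M+\tfrac12)-\tfrac{m_2}6B(\tfrac52,M+\tfrac12)+O(M^{-5/2}),
\]
and Stirling's formula completes the proof.
\end{proof}

Let $\mathbb P_N$ be the distribution of the type of $BG(\pi)$, for a uniform signed permutation $\pi$ of $n$ elements. Let $\mathbb Q_N(\lambda)=K_\lambda/(2N-1)!!$ be the corresponding distribution for a uniform perfect matching $\delta_B$, which is the Ewens distribution with parameter $1/2$. Comparisons of this kind are known for orientable gluings of polygons, where the reference measure is uniform on permutations of a given parity (see Chmutov and Pittel~\cite{CP}). Here we obtain the exact leading constant.

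\begin{corollary}\label{cor:tv}
As $N\to\infty$,
\[
\frac12\sum_{\lambda\vdash N}|\mathbb P_N(\lambda)-\mathbb Q_N(\lambda)|\sim\frac1{4\sqrt e\,N}.
\]
\end{corollary}
\begin{proof}
We have $\mathbb P_N(\lambda)/\mathbb Q_N(\lambda)=\phi(\lambda)/\omega_N$, where
\[
\omega_N=\frac{2^{N-1}(N-1)!}{(2N-1)!!}=\sqrt{\frac\pi{4N-1}}\,\big(1+O(N^{-2})\big).
\]
This ratio is always $O(\sqrt N)$. When $m_1\le N/2$, Theorem~\ref{thm:asymptotic} gives
\[
\frac{\mathbb P_N(\lambda)}{\mathbb Q_N(\lambda)}=1+\frac{2m_1-1}{4N}+O\Big(\frac{1+m_1^2+m_2}{N^2}\Big).
\]
Under $\mathbb Q_N$, the mean of $m_2$ is $\frac{N(N-1)}{(2N-1)(2N-3)}\le1$. The $j$th factorial moment of $m_1$ is $\prod_{i<j}\frac{N-i}{2N-2i-1}$ for $j\le N$, which is at most $1$ and tends to $2^{-j}$. Hence $\mathbb Q_N(m_1\ge j)\le1/j!$, so the event $m_1>N/2$ is negligible. Moreover, $m_1$ converges, with all its moments, to a Poisson variable $Z$ of mean $1/2$. The distance is therefore asymptotic to $\E|2Z-1|/(8N)$, and $\E|2Z-1|=2e^{-1/2}$.
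\end{proof}

Consequently, any distance that is a function of the cycle type has the same distribution under $\mathbb P_N$ as under $\mathbb Q_N$, up to an error $O(1/N)$ in total variation. We conclude with the \emph{simple} permutations, whose breakpoint graphs have only cycles of length $1$ or $2$.

\begin{corollary}
The number of simple signed permutations of $n$ elements is
\[
\sum_{0\le j\le N/2}\frac{N!}{j!\,(N-2j)!}\iint_T(1-4z+2z^2-2w^2)^j\,d\nu\ \sim\ \sqrt{\frac\pi{4N}}\sum_{0\le j\le N/2}\frac{N!}{j!\,(N-2j)!}.
\]
\end{corollary}
\begin{proof}
The exact expression is Theorem~\ref{thm:integral}, summed over the types with $j$ parts equal to $2$ and $N-2j$ parts equal to $1$. The weights $N!/(j!\,(N-2j)!)$ at least double from $j$ to $j+1$ as long as $N-2j\ge2\sqrt N$. Those with $N-2j>N^{2/3}$ thus form a fraction of the total that is smaller than any power of $1/N$. For the others, Theorem~\ref{thm:asymptotic} applies with $M=2j\sim N$.
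\end{proof}

\section{Conclusions}

We have enumerated signed permutations, and genomes with any number of circular chromosomes, by the cycle type of their breakpoint graph with respect to a unichromosomal reference. This led to a short formula for the signed Hultman numbers, to the location of the roots of their generating polynomial, to their log-concavity, and to sharp asymptotics for all classes.

Some questions remain. Before the last telescoping step, the proof of Theorem~\ref{thm:single} expresses the contribution of permutations with a negative element as a sum of $\binom N2$ products of linear factors, each with coefficient $1$; a bijective explanation would be welcome. Our method also uses the fact that the reference genome has a single chromosome, and does not cover the case, raised in~\cite{APA}, where both genomes have several. Finally, the recurrence of~\cite{KV} holds for Jack connection coefficients with an arbitrary parameter, and it is natural to ask for a formula that interpolates between Boccara's and \eqref{eq:boccara}.

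\end{document}
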